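\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\As}{\mathrm{As}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\nd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\def\sumx{\sideset{}{^\star}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Second Moment of $L(1/2,\As(f))$]{A Short Proof of the Asymptotic Formula for the Second Moment of $L(1/2,\As(f))$}
\author{Claude}
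\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ run through the Hilbert Hecke eigenforms of full level and weight $(k,k)$ over a real quadratic field. Li and Qi obtained an asymptotic formula for the harmonic second moment of the Asai $L$-values $L(1/2,\As(f))$, with error term $O(k^{3/2+\varepsilon})$. We give a short proof, with error term $O(k^{3/2}\log k)$, which needs no approximate functional equation, no asymptotics of Bessel functions, and no stationary phase. It recovers their cubic polynomial and shows that the correct value of their additional constant $C_D$ is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a real quadratic field $\bfF=\BQ(\sqrt D)\neq\BQ(\sqrt2)$ of narrow class number one, with ring of integers $\SO$. Its discriminant $D$ is then a prime congruent to $1$ modulo $4$. For even $k$, choose an orthonormal basis $H_k$ of Hecke eigenforms in the space of cusp forms of weight $(k,k)$ for $\SL_2(\SO)$. Write $\lambda_f(\nu)$ for the (real) Hecke eigenvalues of $f\in H_k$ and $\omega_f$ for its harmonic weight.

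The $L$-function
\[
L(s,\As(f))=\zeta(2s)\sum_{n\geqslant1}\lambda_f(n)n^{-s},\qquad \re(s)>1,
\]
and its functional equation go back to the 1977 paper of Asai \cite{Asai}. In 2024, Luo \cite{Luo2} used a large sieve inequality to bound the second moment of $L(1/2,\As(f))$, over those $f$ with cuspidal Asai lift, by $O(k^{2+\varepsilon})$. In 2026, Li and Qi \cite[Theorem 1.1]{LQ} sharpened this to
\begin{equation}\label{eq: LQ}
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^2=\big(\sqrt D\,P_3(\log k\sqrt D)+C_D\big)k^2D+O_{\bfF,\varepsilon}\big(k^{3/2+\varepsilon}\big),
\end{equation}
for an explicit cubic polynomial $P_3$ and a constant $C_D$. Theirs is the only proof that we know of. The purpose of this note is to give a simpler one.

\begin{theorem}\label{thm: main}
We have
\begin{equation}\label{eq: main}
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^2=P_3(\log k\sqrt D)\,k^2D^{3/2}+O_{\bfF}\big(k^{3/2}\log k\big),
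\end{equation}
where the polynomial $P_3$ is determined by
\begin{equation}\label{eq: P3}
P_3(X+2\log4\pi)=\frac{X^3}3+2\gamma X^2+(3\gamma^2-2\gamma_1)X-\frac{8\gamma^3+60\gamma\gamma_1+18\gamma_2+\psi_2}{6}.
\end{equation}
In particular, \eqref{eq: LQ} holds with $C_D=0$.
\end{theorem}

Here $\psi_2=\psi''(1/2)$, with $\psi=\Gamma'/\Gamma$, and $\gamma,\gamma_1,\gamma_2$ are the Stieltjes constants:
\begin{equation}\label{eq: Stieltjes}
2s\,\zeta(1+2s)=1+2\gamma s-4\gamma_1s^2+4\gamma_2s^3+O(s^4).
\end{equation}

\begin{remark}
The polynomial \eqref{eq: P3} is exactly that of \cite{LQ}, but the value of $C_D$ is a correction. In \cite[\S3.4]{LQ}, $C_D$ is given by a contour integral. That integral arises because a factor $\sqrt D$ is missing from the arguments of the Bessel functions in the Petersson formula of \cite[\S2.4]{LQ}. We verify the normalization in \S\ref{sec: Petersson}. In Appendix \ref{app}, which is not needed for the proof, we check that the calculation of Li and Qi also gives $C_D=0$ once this factor is restored, and that \eqref{eq: LQ} is false in general with the printed value.
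\end{remark}

\begin{remark}
Li and Qi begin with an approximate functional equation and apply Poisson summation in two variables. The resulting integrals are treated by dyadic partitions, Macdonald's formula, Olver's uniform asymptotics, and derivative tests. We instead evaluate the moment far inside the region of absolute convergence, where no weight function or truncation is needed. One contour shift produces the main term, and the rest is bounded by Plancherel's theorem and integration by parts. The main term has the same functional equation as the moment, so the Phragm\'en--Lindel\"of principle carries the estimate to the central point.
\end{remark}

\begin{remark}
The ingredients are familiar. The use of the Petersson formula in the region of absolute convergence, followed by Mellin inversion and Lerch zeta functions, is standard for first moments; see for instance Balkanova and Frolenkov \cite{BF} on $\mathrm{Sym}^2$. Plancherel's theorem is used as in the divisor problem \cite[\S12.5]{Tit}. Our main term \eqref{eq: P} is the one predicted by the recipe of \cite{CFKRS} for two equal shifts. The vanishing of $C_D$ parallels a cancellation found by Khan \cite{Khan} for $\mathrm{Sym}^2$. That the off-diagonal main term comes from the rational moduli was discovered by Li and Qi, and the congruence argument in \S\ref{sec: Z} is adapted from part of the proof of their Lemma 5.1. No result of \cite{LQ} is assumed.
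\end{remark}

\subsection*{Notation}
We assume $k\geqslant100$. Implied constants depend only on $\bfF$, unless a subscript indicates otherwise. We put $e(x)=\exp(2\pi ix)$ and
\[
\kappa=k-1,\qquad R=\frac{\sqrt D}{4\pi},\qquad \xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]

\section{Preliminaries}

\subsection{Basic Notation}
The conjugate, norm, and trace of $c\in\bfF$ are written $c'$, $N(c)$, and $\Tr(c)$. To $c\in\SO\smallsetminus\{0\}$ we attach the numbers
\[
q=|N(c)|,\qquad h=\max\{|c|,|c'|\},
\]
and we let $a\geqslant b$ be the two numbers $1/(R|c|)$ and $1/(R|c'|)$. Then
\begin{equation}\label{eq: sizes}
1\leqslant q\leqslant h^2,\qquad a\ll h,\qquad b\ll h^{-1},\qquad a-b\gg h^{-2}\ \text{ if }c'\neq\pm c.
\end{equation}
The last bound holds because $Rq(a-b)=|c\pm c'|$ lies in $\BZ\cup\sqrt D\BZ$. As $\SO$ is a lattice in $\BR^2$, the sum $\sum_ch^{-3}$ converges. For positive integers $m,n$, set
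\[
S(m,n;c)=\sumx_{\alpha\,(\mathrm{mod}\,c)}e\Big(\Tr\frac{m\alpha+n\bar\alpha}{c\sqrt D}\Big),\qquad B_c(x)=J_\kappa(ax)J_\kappa(bx),
\]
where $\alpha$ runs over $(\SO/c\SO)^\times$ and $\bar\alpha$ is its inverse. The sum $S(m,n;c)$ has period $q$ in $m$ and in $n$, and $|S(m,n;c)|\leqslant q$.

\subsection{Hilbert Cusp Forms}
Choose a unit $\eta$ such that $\delta=\eta\sqrt D$ is totally positive. Each $f\in H_k$ may be expanded on $\mathbf H^2$ as
\[
f(z)=a_f(1)\sum_{\nu}\lambda_f(\nu)N(\nu)^{\kappa/2}e(\Tr(\nu z/\delta)),
\]
with $\nu\in\SO$ totally positive. (In the variable $z/\eta$, this is the expansion written in \cite{LQ}.) The inner product is taken over $\SL_2(\SO)\backslash\mathbf H^2$ with respect to $N(y)^{k-2}\nd x\,\nd y$. As in \cite{LQ}, the harmonic weight is
\[
\omega_f=\Gamma(k)^2D^{k+1}(4\pi)^{-2\kappa}|a_f(1)|^2.
\]

\subsection{Asai $L$-functions}
We normalize the completed $L$-function as
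\begin{equation}\label{eq: g}
\Lambda_f(s)=g(s)\sum_{n\geqslant1}\frac{\lambda_f(n)}{n^{1/2+s}},\qquad g(s)=R^s\xi(1+2s)\frac{\Gamma(\kappa+1/2+s)}{\Gamma(\kappa+1/2)}.
\end{equation}
This is a constant multiple of $D^{u/2}(2\pi)^{-2u}\Gamma(u+\kappa)\Gamma(u)L(u,\As(f))$ at $u=1/2+s$, and $\Lambda_f(0)=L(1/2,\As(f))$. By Asai's integral representation \cite{Asai}, $\Lambda_f$ is even, is holomorphic apart from possible simple poles at $\pm1/2$, and is bounded at infinity in vertical strips.

In the strip $|\re(s)|\leqslant8$, the function $g$ has only the simple poles $0$ and $-1/2$. Away from them, Stirling's formula and $|\Gamma(x+it)|\leqslant\Gamma(x)$ give
\begin{equation}\label{eq: g bound}
g(s)\ll\kappa^{\re(s)}\exp(-|\im(s)|).
\end{equation}

\subsection{Petersson Trace Formula}\label{sec: Petersson}
For positive integers $m,n$, we have
\begin{equation}\label{eq: Petersson}
\frac1{\kappa^2D^{3/2}}\sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf 1_{m=n}+\frac{\pi}{2R}\sum_{c\in\SO\smallsetminus\{0\}}\frac{S(m,n;c)}{q}B_c(\sqrt{mn}).
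\end{equation}
The formula is classical (compare \cite{Luo1}), but since its normalization decides the value of $C_D$, we recall the derivation. Consider the Poincar\'e series
\[
\Pi_m(z)=\sum_{M}N(cz+d)^{-k}e\big(\Tr(m\,Mz/\delta)\big),
\]
where $M=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ runs over $\left\{\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\right\}\backslash\SL_2(\SO)$. Since $\SO$ has covolume $\sqrt D$, unfolding gives
\[
\langle f,\Pi_m\rangle=\Gamma(\kappa)^2D^{\kappa+1/2}(4\pi)^{-2\kappa}m^{-\kappa}a_f(1)\lambda_f(m).
\]
Hence the $n$-th Fourier coefficient of $\Pi_m$ is $(n/m)^\kappa$ times the left side of \eqref{eq: Petersson}. If we compute the same coefficient directly, the terms with $c=0$ give $\mathbf 1_{m=n}$. Each pair $\pm c\neq0$ gives the product of
\[
\frac1{\sqrt D}\sumx_{\alpha\,(\mathrm{mod}\,c)}e\Big(\Tr\frac{m\alpha+n\bar\alpha}{c\delta}\Big),
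\]
the integral (see \cite[\S14.2]{IK})
\[
\int_{\im(z)=1}e\Big(-\frac{m}{\delta c^2z}-\frac{nz}{\delta}\Big)\frac{\nd z}{(cz)^k}=\frac{2\pi}{i^k|c|}\Big(\frac nm\Big)^{\kappa/2}J_\kappa\Big(\frac{4\pi\sqrt{mn}}{|c\delta|}\Big),
\]
and the same integral with $c',\delta'$ in place of $c,\delta$. Replacing $c$ by $c/\eta$ turns $c\delta$ into $c\sqrt D$, both in the exponential sum and in the Bessel functions. As $2\pi^2/\sqrt D=\pi/(2R)$, this is \eqref{eq: Petersson}.

\subsection{Properties of Bessel Functions}
We use two identities. The first is the Weber--Schafheitlin integral \cite[(10.22.57)]{NIST}, which after the duplication formula reads
\begin{equation}\label{eq: WS}
2\int_0^\infty J_\kappa(x)^2\frac{\nd x}{x^{2w}}=\frac{\Gamma(w)\,\Gamma(\kappa+1/2-w)}{\sqrt\pi\,\Gamma(w+1/2)\,\Gamma(\kappa+1/2+w)},\qquad 0<\re(w)<\kappa.
\end{equation}
The second is Lommel's formula \cite[(10.22.4)]{NIST}:
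\begin{equation}\label{eq: Lommel}
(a^2-b^2)\,xB_c(x)=\frac{\nd}{\nd x}\big(axJ_{\kappa+1}(ax)J_\kappa(bx)-bxJ_\kappa(ax)J_{\kappa+1}(bx)\big).
\end{equation}
For $\nu\geqslant1$ and $x>0$, we also have the inequalities
\begin{equation}\label{eq: J bounds}
|J_\nu(x)|\leqslant\min\big\{(ex/2\nu)^\nu,\ 1,\ |x^2-x_\nu^2|^{-1/4}\big\},\qquad x_\nu=\sqrt{\nu^2-1/4}.
\end{equation}
See \cite[\S10.14]{NIST} for the first two, and \cite{Kra} (Theorem 5 in the arXiv version) for the third.

\begin{lem}\label{lem: mean}
Let $p\in\{1,2\}$, $0\leqslant\tau\leqslant30$, and $|\mu-\kappa|,|\nu-\kappa|\leqslant3$. Then
\[
\int_0^\infty|J_\mu(ax)J_\nu(bx)|^p\frac{\nd x}{x^{1+\tau}}\ll(h\kappa)^{-\tau}\kappa^{-p}\log\kappa.
\]
\end{lem}

\begin{proof}
Apply Cauchy--Schwarz, attaching $x^{-\tau}$ to the second Bessel function, and rescale each integral. Since $b\ll1/h$, it is enough to show that
\[
\int_0^\infty J_\nu(x)^{2p}\frac{\nd x}{x^{1+2\tau}}\ll\nu^{-2\tau-p}\log\nu.
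\]
By \eqref{eq: J bounds}, the range $x\leqslant\nu/2$ contributes $O((e/4)^\nu)$, and the rest contributes
\[
\ll\nu^{-2\tau}\int_{\nu/2}^\infty\big(1+x|x-x_\nu|\big)^{-p/2}\frac{\nd x}x\ll\nu^{-2\tau-p}\log\nu.\qedhere
\]
\end{proof}

\section{Initial Reductions}

Our aim is to evaluate at $s=0$ the even function
\[
\CM(s)=\frac1{\kappa^2D^{3/2}}\sum_{f\in H_k}\omega_f\Lambda_f(s)^2.
\]
We first work on the line $\re(s)=7$, which is far enough to the right for crude bounds in $c$ to be summable.

\subsection{Application of the Petersson Formula}
By \eqref{eq: g} and \eqref{eq: Petersson},
\begin{equation}\label{eq: M}
\frac{\CM(s)}{g(s)^2}=\zeta(1+2s)+\frac\pi{2R}\sum_{c\neq0}\frac{K_c(s)}q,\qquad K_c(s)=\sum_{m,n\geqslant1}\frac{S(m,n;c)}{(mn)^{1/2+s}}B_c(\sqrt{mn}).
\end{equation}
The triple sum converges absolutely, as $B_c(x)\ll(x/h)^3$ by \eqref{eq: J bounds}.

\subsection{Application of the Mellin Inversion}
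Define
\[
Z_c(z)=\sum_{m,n\geqslant1}\frac{S(m,n;c)}{(mn)^z},\qquad I_c(w)=2\int_0^\infty B_c(x)x^{-2w}\nd x.
\]
For $6\leqslant\re(w)\leqslant17/2$ and $j\leqslant3$, integration by parts gives
\begin{equation}\label{eq: parts}
(2w-1)\cdots(2w-j)I_c(w)=2\int_0^\infty B_c^{(j)}(x)x^{j-2w}\nd x.
\end{equation}
In particular, $I_c(w)\ll_{c,k}|w|^{-3}$ in this strip, and Mellin inversion yields
\begin{equation}\label{eq: Mellin}
K_c(s)=\frac1{2\pi i}\int_{(6)}Z_c(1+s-w)I_c(w)\,\nd w.
\end{equation}

\subsection{Reductions}
The theorem will follow from four lemmas, which are proved in \S\S\ref{sec: Z}--\ref{sec: main term}. Put $\Delta=\kappa^{-29/2}\log\kappa$.

\begin{lem}\label{lem: Z}
The series $Z_c(z)$ continues holomorphically to all $z\neq1$.

{\rm(1)} If $-1/2\leqslant\re(z)\leqslant2$ and $|z-1|\geqslant1/4$, then $Z_c(z)\ll q^4(1+|z|)^2$.

{\rm(2)} If $c'=c$, then $Z_c(z)-\varphi(|c|)\zeta(z)^2$ is entire. If $c'=-c$, then $Z_c(z)$ is entire.
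\end{lem}

\begin{lem}\label{lem: I}
{\rm(1)} For every $c\neq0$, we have
\[
\int_{(17/2)}|w^2I_c(w)|\,|\nd w|\ll h^{-10}\Delta.
\]

{\rm(2)} If $c'\neq\pm c$ and $|\re(w)-7|\leqslant1/4$, then $I_c(w)\ll|w|h^{-10}\Delta$.
\end{lem}

\begin{lem}\label{lem: Phi}
Let $\Phi(w)=g(-w)/g(w)$. For $1/2<\re(w)<\kappa$, we have
\[
\frac\pi{2R}\sum_{c\in\BZ\smallsetminus\{0\}}\frac{\varphi(|c|)}{c^2}I_c(w)=\Phi(w),
\]
and the series converges locally uniformly.
\end{lem}

\begin{lem}\label{lem: P}
The even function
\begin{equation}\label{eq: P}
\begin{split}
\CP(s)={}&g(s)^2\zeta(1+2s)+g(-s)^2\zeta(1-2s)\\
&+2\gamma g(s)g(-s)+g'(s)g(-s)+g(s)g'(-s)
\end{split}
\end{equation}
is holomorphic at $s=0$, and $\CP(0)=P_3(\log k\sqrt D)+O(k^{-1}\log^2k)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\re(s)=7$, and move the contour in \eqref{eq: Mellin} to $\re(w)=17/2$. This is permitted since the integrand is $O_{c,k,s}(1/|w|)$ at infinity, and the only possible pole is at $w=s$. By Lemmas \ref{lem: Z}\,(1) and \ref{lem: I}\,(1),
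\[
K_c(s)=-\Res_{w=s}Z_c(1+s-w)I_c(w)+O\big(|s|^2q^4h^{-10}\Delta\big).
\]
If $c'\neq\pm c$, write the residue as an integral over the circle $|w-s|=1/4$. By Lemmas \ref{lem: Z}\,(1) and \ref{lem: I}\,(2), it is absorbed by the error term. By Lemma \ref{lem: Z}\,(2), the residue vanishes if $c'=-c$, while for $c\in\BZ$ the first term on the right equals
\[
\varphi(|c|)\big(2\gamma I_c(s)-I_c'(s)\big).
\]
Insert this into \eqref{eq: M}. The errors are summable over $c$, as $q^3h^{-10}\leqslant h^{-4}$. Thus Lemma \ref{lem: Phi} gives
\begin{equation}\label{eq: on the line}
\CM(s)=g(s)^2\big(\zeta(1+2s)+2\gamma\Phi(s)-\Phi'(s)+O(|s|^2\Delta)\big),\qquad\re(s)=7.
\end{equation}

Observe that $g^2(2\gamma\Phi-\Phi')$ is the second line of \eqref{eq: P}. So the main terms in \eqref{eq: on the line} add up to $\CP(s)-g(-s)^2\zeta(1-2s)$. Now consider
\[
E(s)=(1-4s^2)^2\big(\CM(s)-\CP(s)\big).
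\]
On $\re(s)=7$, it follows from \eqref{eq: g bound} and \eqref{eq: on the line} that
\[
E(s)\ll\kappa^{14}\Delta+\kappa^{-14}\ll\kappa^{-1/2}\log\kappa.
\]
Since $E$ is even, the same bound holds on $\re(s)=-7$. Between these lines, $\CM$ and $\CP$ have at most double poles at $\pm1/2$ and, by Lemma \ref{lem: P}, no other poles. Hence $E$ is holomorphic in the strip, and it has polynomial growth there. The Phragm\'en--Lindel\"of principle gives
\[
\CM(0)-\CP(0)=E(0)\ll\kappa^{-1/2}\log\kappa.
\]
On multiplying by $\kappa^2D^{3/2}$ and inserting the value of $\CP(0)$, we obtain \eqref{eq: main}.
\end{proof}

\section{Analysis for the Dirichlet Series: Proof of Lemma \ref{lem: Z}}\label{sec: Z}

By periodicity, $Z_c$ is a combination of Hurwitz zeta functions:
\[
Z_c(z)=q^{-2z}\sum_{m,n=1}^qS(m,n;c)\,\zeta(z,m/q)\,\zeta(z,n/q).
\]
This gives the continuation. In the region of (1) we have the convexity bound $\zeta(z,x)-x^{-z}\ll1+|z|$, uniformly for $0<x\leqslant1$. Indeed, it is trivial on $\re(z)=2$ and follows from Hurwitz's formula \cite[(25.11.9)]{NIST} on $\re(z)=-1/2$. Hence $q^{-z}\zeta(z,m/q)\ll q^{1/2}(1+|z|)$, and (1) follows from $|S(m,n;c)|\leqslant q$.

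For (2), expand $S(m,n;c)$ to get
\[
Z_c(z)=\sumx_{\alpha\,(\mathrm{mod}\,c)}\zeta_{t(\alpha)}(z)\,\zeta_{t(\bar\alpha)}(z),\qquad t(\alpha)=\Tr\frac{\alpha}{c\sqrt D},\qquad\zeta_t(z)=\sum_{n\geqslant1}\frac{e(nt)}{n^z}.
\]
The function $\zeta_t$ equals $\zeta$ if $t\in\BZ$ and is entire otherwise.

If $c'=c$ and $\alpha=x+y(1+\sqrt D)/2$, then $t(\alpha)=y/c$. So $t(\alpha)\in\BZ$ exactly when $\alpha$ lies in the subgroup $(\BZ/c\BZ)^\times$ of $(\SO/c\SO)^\times$, and this holds for $\alpha$ if and only if it holds for $\bar\alpha$. Thus $\varphi(|c|)$ of the terms equal $\zeta(z)^2$, and the others are entire.

If $c'=-c$, then $\sqrt D\mid c$ and $t(\alpha)=(\alpha+\alpha')/(c\sqrt D)$. If this were an integer, then $\sqrt D$ would divide $(\alpha+\alpha')+(\alpha-\alpha')=2\alpha$. That is impossible, as $D$ is odd and $\alpha$ is prime to $c$. So every term is entire.\qed

\section{Estimates for the Bessel Integral: Proof of Lemma \ref{lem: I}}

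Let $j\in\{2,3\}$. Since $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ and $b\leqslant a\ll h$, the derivative $B_c^{(j)}(x)$ is a combination of products $J_\mu(ax)J_\nu(bx)$, with $|\mu-\kappa|,|\nu-\kappa|\leqslant3$ and coefficients $O(h^j)$. Apply Plancherel's theorem to \eqref{eq: parts}, and then Lemma \ref{lem: mean} with $p=2$ and $\tau=32-2j$:
\[
\int_{(17/2)}|w^jI_c(w)|^2|\nd w|\ll\int_0^\infty B_c^{(j)}(x)^2\frac{\nd x}{x^{33-2j}}\ll h^{4j-32}\kappa^{2j-34}\log\kappa.
\]
Now use Cauchy--Schwarz, with $j=2$ on $|w|\leqslant\kappa$ and with $j=3$ on $|w|>\kappa$. This gives
\[
\int_{(17/2)}|w^2I_c(w)|\,|\nd w|\ll h^{-10}\big(\kappa^{1/2}\kappa^{-15}+\kappa^{-1/2}\kappa^{-14}\big)\sqrt{\log\kappa},
\]
which proves (1).

For (2), we integrate by parts once, using \eqref{eq: Lommel}:
\[
I_c(w)=\frac{2(2w+1)}{a^2-b^2}\int_0^\infty\big(aJ_{\kappa+1}(ax)J_\kappa(bx)-bJ_\kappa(ax)J_{\kappa+1}(bx)\big)\frac{\nd x}{x^{1+2w}}.
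\]
Lemma \ref{lem: mean}, with $p=1$ and $\tau=2\re(w)\geqslant27/2$, shows that
\[
I_c(w)\ll\frac{|w|}{a-b}(h\kappa)^{-27/2}\kappa^{-1}\log\kappa,
\]
and $a-b\gg h^{-2}$ by \eqref{eq: sizes}.\qed

\section{Evaluation of the Main Term: Proof of Lemmas \ref{lem: Phi} and \ref{lem: P}}\label{sec: main term}

\subsection{Proof of Lemma \ref{lem: Phi}}
For rational $c$, the integral $I_c(w)$ is $(R|c|)^{1-2w}$ times \eqref{eq: WS}. Since $\sum_{c\geqslant1}\varphi(c)c^{-1-2w}=\zeta(2w)/\zeta(1+2w)$, the sum in the lemma equals
\[
R^{-2w}\cdot\frac{\sqrt\pi\,\Gamma(w)\zeta(2w)}{\Gamma(w+1/2)\zeta(1+2w)}\cdot\frac{\Gamma(\kappa+1/2-w)}{\Gamma(\kappa+1/2+w)}.
\]
The middle factor is $\xi(2w)/\xi(1+2w)$. As $\xi(2w)=\xi(1-2w)$, the product is $g(-w)/g(w)$.\qed

\subsection{Proof of Lemma \ref{lem: P}}
Write $2s\,g(s)=\exp(\ell_1s+\ell_2s^2+\ell_3s^3+O(s^4))$. By \eqref{eq: Stieltjes}, the first line of \eqref{eq: P} is
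\[
\frac{\ell_1+\gamma}{2s^2}+(\ell_1+\gamma)\ell_2+\frac{\ell_3}2+\frac{\ell_1^3}3+\gamma\ell_1^2-2\gamma_1\ell_1+\gamma_2+O_k(s^2).
\]
The second line is
\[
g(s)g(-s)\Big(2\gamma+\frac{g'}g(s)+\frac{g'}g(-s)\Big)=-\frac{\ell_1+\gamma}{2s^2}-(\ell_1+\gamma)\ell_2-\frac{3\ell_3}2+O_k(s^2).
\]
So the poles cancel, and
\begin{equation}\label{eq: P(0)}
\CP(0)=\ell_1^3/3+\gamma\ell_1^2-2\gamma_1\ell_1+\gamma_2-\ell_3.
\end{equation}
Put $X=\log(k\sqrt D/16\pi^2)$. Take logarithms in \eqref{eq: g} and \eqref{eq: Stieltjes}, and use Stirling's formula together with $\psi(1/2)=-\gamma-\log4$. We find
\[
\ell_1=X+\gamma+O(k^{-1}),\qquad\ell_3=\frac{\psi_2}6+\frac{8\gamma^3}3+8\gamma\gamma_1+4\gamma_2+O(k^{-2}).
\]
With these values, \eqref{eq: P(0)} becomes \eqref{eq: P3}, up to $O(k^{-1}\log^2k)$.\qed

\appendix

\section{The Constant $C_D$}\label{app}

The value printed in \cite[\S3.4]{LQ} is $4A(D)-4\sqrt D\,A(1)$, where
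\[
A(y)=\frac1{2\pi i}\int_{(1)}\xi(2v)\xi(1+2v)G(v)^2y^v\frac{\nd v}{v^2},\qquad G(v)=(1-4v^2)\exp(v^2).
\]
The term $A(D)$ comes from the Mellin--Barnes integral for $J_\kappa(x)^2$ in \cite[\S5.2]{LQ}, in which $x$ appears as $x^{2v-1}$. Replacing $x$ by $x/\sqrt D$, as \eqref{eq: Petersson} requires, changes $A(D)$ into $\sqrt D\,A(1)$, and the two terms cancel.

Let us confirm that the printed value is not zero in general. By Riemann's integral \cite[\S10.1]{Tit}, $s(s-1)\xi(s)$ is the two-sided Laplace transform of a positive function. The even function $4v^2(4v^2-1)\xi(2v)\xi(1+2v)$ takes the values $1$ and $\zeta(3)$ at $v=0$ and $v=1$. It therefore equals $\BE\exp(vW)$ for a symmetric random variable $W$ with $\BE\cosh W=\zeta(3)$. Let $Y=U+W$, where $U$ is an independent centered Gaussian of variance $4$. Then
\[
A(y)=\BE\,\theta(Y+\log y),\qquad\theta(x)=(x-x^3/24)\mathbf 1_{x>0}<1.9.
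\]
Moreover, $\BE|Y|\geqslant\BE|U|>1.59$ and $\BE Y^4=48+24\,\BE W^2+\BE W^4\leqslant48\zeta(3)$, so that $\BE|Y|^3<21$. Hence
\[
A(1)=\BE|Y|/2-\BE|Y|^3/48>0.357,\qquad A(D)<1.9,
\]
and the printed value is negative for all $D\geqslant29$.

Finally, there is a check that does not depend on our proof. The argument of \cite{LQ} applies equally with $\exp(tv^2)$ in place of $\exp(v^2)$, for any fixed $t>0$, and the moment does not depend on $t$. But $U$ then has variance $4t$, so as $t\to\infty$ both $A(D)$ and $A(1)$ are asymptotic to $-\BE|U|^3/48$, and $A(D)-\sqrt D\,A(1)$ is unbounded.

\begin{thebibliography}{CFKRS}

\bibitem[Asa]{Asai}
T.~Asai.
\newblock On certain Dirichlet series associated with Hilbert modular forms and Rankin's method.
\newblock {\em Math. Ann.}, 226(1):81--94, 1977.

\bibitem[BF]{BF}
O.~Balkanova and D.~Frolenkov.
\newblock The mean value of symmetric square $L$-functions.
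\newblock {\em Algebra Number Theory}, 12(1):35--59, 2018. arXiv:1610.06331.

\bibitem[CFKRS]{CFKRS}
J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein, and N.~C. Snaith.
\newblock Integral moments of $L$-functions.
\newblock {\em Proc. London Math. Soc. (3)}, 91(1):33--104, 2005.

\bibitem[IK]{IK}
H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic Number Theory}.
\newblock American Mathematical Society, Providence, RI, 2004.

\bibitem[Kha]{Khan}
R.~Khan.
\newblock Non-vanishing of the symmetric square $L$-function at the central point.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 100(3):736--762, 2010.

\bibitem[Kra]{Kra}
I.~Krasikov.
\newblock Approximations for the Bessel and Airy functions with an explicit error term.
\newblock {\em LMS J. Comput. Math.}, 17(1):209--225, 2014. arXiv:1107.2007.

\bibitem[LQ]{LQ}
C.~Li and Z.~Qi.
\newblock On the second moment of $L(1/2,\mathrm{As}(f))$.
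\newblock arXiv:2607.13490, 2026.

\bibitem[Luo1]{Luo1}
W.~Luo.
\newblock Poincar\'e series and Hilbert modular forms.
\newblock {\em Ramanujan J.}, 7(1-3):129--140, 2003.

\bibitem[Luo2]{Luo2}
W.~Luo.
\newblock Moments of the central $L$-values of the Asai lifts.
\newblock {\em Canad. Math. Bull.}, 67(3):796--804, 2024.

\bibitem[OLBC]{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\newblock {\em NIST Handbook of Mathematical Functions}.
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem[Tit]{Tit}
E.~C. Titchmarsh.
\newblock {\em The Theory of the Riemann Zeta-Function}.
\newblock 2nd edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\end{thebibliography}

\end{document}
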